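# Entanglement of Disjoint Intervals in Dual-Unitary Circuits: Explicit Criteria and the Scaling Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foligno and Bertini proved that, for almost every controlled dual-unitary gate, the entanglement of two intervals of fixed length $\ell$ follows the membrane picture as their separation $x$ diverges. Their argument identifies no open set of gates and gives no control as $\ell$ grows. Here we prove the membrane formula for *every* gate in an explicit open set of full measure, with an error bound valid for all $\ell$, $x$ and $t$. The error vanishes in any limit with $x\geq e^{C\ell}$. For qubits, away from five values of the interaction angle, we obtain a complete criterion: the entanglement dip survives at large separation if and only if the gate has a one-site soliton. We then construct continuous families of clean, non-Clifford qudit circuits in which the membrane formula is *exact* at fixed ratio $x/\ell$. Finally, we show that this last property does not follow from the mixing of all local operators.

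## 1 Introduction

The quasiparticle picture [1] and the membrane picture [2] of entanglement growth can be told apart by looking at two intervals of length $\ell$ separated by a distance $x>\ell$. The former predicts a dip of the entropy around the time $t=(x+\ell)/2$, while the latter predicts a plateau. This difference was first derived in conformal field theory [3] and in random circuits with large local dimension [4].

For clean lattice systems the reference result is due to Foligno and Bertini [5] and concerns dual-unitary (DU) circuits [6,7]. It states that almost every controlled DU gate, and hence almost every DU gate on qubits, produces the plateau when $x\to\infty$ at fixed $\ell$. The proof uses the fact that Haar-random unitaries generate a free group. Since freeness fails on a dense set, the argument cannot certify a gate known to finite precision. It also gives no rate of convergence as a function of $\ell$, and the scaling limit of fixed $x/\ell$ was only examined numerically. Later work has considered circuits with impurities [8].

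The question is tied to the existence of solitons, i.e., local operators that the circuit merely translates. These generate the local charges of DU circuits [9]. One-site solitons on qubits are classified [10], but Ref. [6] already noted that a circuit that mixes one-site operators might fail to mix wider ones. In larger local dimension this does happen [11]. Further exact results on solitons and membranes are available for Clifford circuits [12].

In this paper we replace freeness by two open conditions on the gate and bound the gap of the light-cone transfer matrix at every width. The method is an induction on the width. An almost conserved operator of minimal width must be nearly unitary across every cut, and we show by counting dimensions that this is impossible. For a different family of gates we solve the scaling limit exactly. For the generic gates of Ref. [5] the limit of fixed $x/\ell$ remains open.

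Section 2 introduces the setting, and Sec. 3 reduces the problem to a quantum channel. We treat controlled gates in Sec. 3.1, qubits in Sec. 3.2, and the scaling limit in Sec. 3.3. We conclude in Sec. 4. The appendices contain the remaining proofs.

## 2 Setting

We consider a chain of qudits of dimension $d$, longer than all other scales, and group the sites $2k-1$ and $2k$ into the *cell* $k$. Lengths are measured in cells. Each cell starts in a maximally entangled state. One time step applies a fixed gate $U$ to all pairs $(2k,2k+1)$ and then to all pairs $(2k-1,2k)$.

Write $U=\mathrm{SWAP}\cdot W$. The circuit then consists of right-moving and left-moving qudits, and $W$ acts on (right mover) $\otimes$ (left mover) at each crossing. The gate is DU when the partial transpose of $W$ is unitary, which gives

$$\operatorname{tr}_{\rm L}\big[W(\mathbb 1\otimes O)W^\dagger\big]=\operatorname{tr}[O]\,\mathbb 1 .\tag{1}$$

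A maximally mixed right mover that crosses $z$ left movers acts on them through the unital channel

$$\mathcal T_z(O)=\tfrac1d\operatorname{tr}_{\rm R}\big[G(\mathbb 1\otimes O)G^\dagger\big],\qquad G=W_z\cdots W_1 .\tag{2}$$

This is the transfer matrix $T^{\rm L}_z/d$ of Ref. [5]. Its mirror image is the channel for right movers. We write $\|\cdot\|$ for the Hilbert–Schmidt norm and set

$$\delta_z(n)=\max_{\operatorname{tr}O=0}\frac{\|\mathcal T_z^{\,n}(O)\|}{\|O\|}.$$

This quantity is submultiplicative in $n$ and at most one. A left-moving soliton on $z$ movers is a traceless eigenoperator of $\mathcal T_z$ with unimodular eigenvalue.

Our first family consists of the controlled gates

$$W=\sum_{j=1}^d|j\rangle\langle j|\,v\otimes u_j,\qquad v,u_1,\dots,u_d\in U(d).\tag{3}$$

This is the family $\mathcal S_{\rm R}$ of Ref. [5]. The entropy of two equal intervals is invariant under reflection, so our statements about it also apply to $\mathcal S_{\rm L}$.

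**Definition 1.** A gate (3) is *admissible* if both of the following hold.

1. No two of the $u_j$ are proportional, and they generate a dense subgroup of $PU(d)$.
2. The matrix $Q_{jk}=|v_{jk}|^2$ satisfies $QQ^TQ\neq Q$. For $d=2$ we also allow $Q_{jk}\equiv1/2$, provided that $\operatorname{tr}[u_1^\dagger u_2]\neq0$.

The tuples generating a dense subgroup of a compact connected semisimple Lie group form a non-empty Zariski-open set [13]. Admissible gates therefore form an open set of full measure.

## 3 Entanglement of two disjoint intervals

Let $A=A_1\cup A_2$ consist of two intervals of $\ell$ cells separated by $x\geq\ell$ cells. Each interval has a flat entanglement spectrum and entropy $2\min(2t,\ell)\log d$ [14]. Hence

$$S_A(t)=4\min(2t,\ell)\log d-I(A_1\!:\!A_2),\tag{4}$$

and the membrane prediction is that the mutual information $I$ vanishes. The next lemma, proven in Appendix A, is a quantitative form of the reduction used in Ref. [5].

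**Lemma 1.** *Let $B$ be any finite set of cells to the right of $A_1$, separated from it by at least $x\geq\ell$ cells. In every DU circuit $I(A_1\!:\!B)=0$ for $2t\leq x$, while for $2t>x$*

$$I(A_1\!:\!B)\leq d^{2\ell}\,\delta_\ell\big(\min(x,2t-\ell)\big)\leq d^{2\ell}\,\delta_\ell(x-\ell).\tag{5}$$

### 3.1 Controlled dual-unitary circuits

Our first main result is the following.

**Theorem 1.** *For every admissible gate there are constants $n_0$ and $C$ such that*

$$\delta_z(n_0)\leq1-e^{-Cz}\qquad\text{for all }z\geq1 .$$

Combining this with Lemma 1 gives, for all $t$ and all $x\geq\ell$,

$$0\leq4\min(2t,\ell)\log d-S_A(t)\leq d^{2\ell}\exp\Big(-\Big\lfloor\frac{x-\ell}{n_0}\Big\rfloor e^{-C\ell}\Big).\tag{6}$$

At fixed $\ell$ this extends the entanglement formula of Ref. [5] from almost every gate to every admissible one. In particular, the formula is stable under small perturbations within the family (3). The intervals may also grow, because the error vanishes as $\ell\to\infty$ with $x\geq e^{2C\ell}$.

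For $d>2$ our channel acts on the targets of the controlled gate, whereas that of Ref. [5] acts on the controls. Either one suffices to determine $S_A$. For $d=2$ we treat both in Sec. 3.2.

We now turn to the proof. It uses words like those that describe free products of tensor categories, whose quotients were studied for small examples in Ref. [15]. The reflection step is modelled on chessboard arguments [16]. No result from those works is needed.

**Words.** By absorbing phases in $v$, which leaves $Q$ unchanged, we may take $u_j\in SU(d)$. A *letter* $l=(h,\lambda)$ consists of an integer *height* $h$ and an irreducible representation $\lambda$ of $SU(d)$ on a space $H_l$. We associate with it the unitary

$$G_l=\sum_j v^h|j\rangle\langle j|v^{-h}\otimes\lambda(u_j).$$

For a word $E=l_1\cdots l_p$ we put $H_E=\bigotimes_iH_{l_i}$, $|E|=\dim H_E$ and $G_E=G_{l_1}\cdots G_{l_p}$, where all factors share the same right mover. The word $\bar E$ is obtained by reversing $E$ and conjugating its representations. For a word $w$ and $\psi\in H_w$ we define

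$$M_w=\tfrac1d\operatorname{tr}_{\rm R}G_w,\qquad\varepsilon(\psi)^2=\|\psi\|^2-\|M_w^{n_0}\psi\|^2 .$$

We call $\varepsilon(\psi)$ the *defect* of $\psi$. The integer $n_0$ is fixed in Lemma 2. We shall use three rules.

*(i) Rotation and fusion.* The operator $M_w$ is unchanged by cyclic rotations of $w$, up to reordering the tensor factors. Two adjacent letters $(h,\lambda)(h,\mu)$ act as $(h,\lambda\otimes\mu)$. Decomposing $\lambda\otimes\mu$ splits $M_w$ into a direct sum, over which both $\|\psi\|^2$ and $\varepsilon(\psi)^2$ are additive. Letters carrying the trivial representation can be deleted.

*(ii) Cutting.* A vector for $w=E\bar F$ is an operator $O:H_F\to H_E$, and $M_wO=\operatorname{tr}_{\rm R}[G_E(\mathbb 1\otimes O)G_F^\dagger]/d$. Let $\mathbb G_E$ be the product of $n_0$ copies of $G_E$ with different right movers. Then

$$\varepsilon(O)=\min_{O'}\big\|\mathbb G_E(\mathbb 1\otimes O)\mathbb G_F^\dagger-\mathbb 1\otimes O'\big\|,\tag{7}$$

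where the trace over right movers is normalised. The minimiser is $O'=M_w^{n_0}O$, and it is a contraction whenever $O$ is.

*(iii) Operations.* Equation (7) and $\mathbb G_{EX}=\mathbb G_E\mathbb G_X$ give

$$\varepsilon(O^\dagger)=\varepsilon(O),\qquad\varepsilon(O\otimes\mathbb 1_X),\ \varepsilon(\mathbb 1_X\otimes O)\leq|X|^{1/2}\varepsilon(O).$$

For contractions they give $\varepsilon(O_1O_2)\leq\varepsilon(O_1)+\varepsilon(O_2)$. The map $O\mapsto(O^\dagger O)^{1/2}$ is $\sqrt2$-Lipschitz [17], so it increases the defect by at most a factor $\sqrt2$. Capping the singular values at one is a projection onto a convex set, so it does not increase the defect.

Call a word *reduced* if its letters are non-trivial and either it has a single letter or all cyclically adjacent heights differ by one. In the latter case its length is even. Define $\gamma_m(\Lambda)\leq1$ as the smallest defect of a unit vector, among reduced words with at most $\max(1,2m)$ letters whose highest weights have norm at most $\Lambda$. We always take $\Lambda\geq3$ large enough for such words to exist.

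Suppose that $E$ has at most $m$ letters, all non-trivial and with weights at most $\Lambda/2$, and that its adjacent heights differ by one. Apply (i) repeatedly at the two junctions of $E\bar E$. By Schur's lemma exactly one summand collapses to the empty word, namely the multiples of the identity. All others are reduced words with at most $\max(1,2m-2)$ letters. Therefore

$$\varepsilon(O)\geq\gamma_{m-1}(\Lambda)\|O\|\qquad\text{for every traceless }O\text{ on }H_E.\tag{8}$$

We need three facts about representations, proven in Appendix B.

**Lemma 2.**

*(a) For a suitable $n_0$ and some $c>0$, one has $\gamma_0(\Lambda)\geq c/\log\Lambda$.*

*(b) For non-central $g\in SU(d)$, $\operatorname{tr}\lambda(g)/\dim\lambda\to0$ as $\dim\lambda\to\infty$.*

*(c) There are $k\in\mathbb N$ and $c_0>0$, depending only on $d$, with the following property. For every non-trivial $\lambda$, the irreducible components of dimension at least $2\dim\lambda$ make up a fraction at least $c_0$ of the dimension of $(\bar\lambda\otimes\lambda)^{\otimes k}$.*

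The core of the proof is the following recursion.

**Lemma 3.** *There are $\eta>0$ and $K\geq1$ such that $\gamma_m(\Lambda)\geq\eta\,\gamma_{m-1}(K\Lambda)$ for all $m\geq1$ and all $\Lambda$.*

*Proof.* Put $\gamma=\gamma_{m-1}(K\Lambda)$. If the claim fails, some reduced word $w=l_0\cdots l_{2m-1}$ with weights at most $\Lambda$ has a unit vector $\psi$ of defect less than $\eta\gamma$. Call a reduced word with $2m$ letters *slow* if it has a unit vector of defect $O(\eta)\gamma$.

We shall build new slow words from $w$ in a number of steps that depends only on the gate. All implicit constants are thus independent of $m$, $\Lambda$ and $\eta$. The weights grow by a bounded factor, and we choose $K$ so that they stay below $K\Lambda/2$. The number $\eta$ is chosen last. We write $a\approx b$ for $a/b=1+O(\eta)$.

*Step 1: slow words are balanced.* Cut $w$, starting at any position, as $E\bar F$ with $m$ letters in each half. By (iii) and (8), the traceless parts of $(\psi^\dagger\psi)^{1/2}$ and $(\psi\psi^\dagger)^{1/2}$ have norm $O(\eta)$. Hence

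$$\big\|(\psi^\dagger\psi)^{1/2}-|F|^{-1/2}\mathbb 1\big\|=O(\eta),\qquad\big\|(\psi\psi^\dagger)^{1/2}-|E|^{-1/2}\mathbb 1\big\|=O(\eta).$$

The two operators have the same non-zero eigenvalues, so $|E|\approx|F|$. Comparing two consecutive cuts gives

$$|l_i|\approx|l_{i+m}|\qquad\text{for all }i.\tag{9}$$

Capping the singular values of $|F|^{1/2}\psi$ produces a contraction $J:H_F\to H_E$ with

$$\|J\|^2\approx|E|\approx|F|,\qquad\varepsilon(J)=O(\eta)\gamma|F|^{1/2}.\tag{10}$$

The properties (10) survive taking adjoints, tensoring with identities, and forming products of boundedly many factors. For the defect this is (iii). For the norm it follows from the subadditivity of $\operatorname{tr}[\mathbb 1-J^\dagger J]$ under products of contractions.

*Step 2: reflection.* Let $m\geq2$ and write $w=l_0Xl_mX'$ with $X=l_1\cdots l_{m-1}$. We claim that there is a slow word

$$\mu\,X\,\mu'\,\bar X\qquad\text{with }|\mu|\geq2|l_0|,\tag{11}$$

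where the letters $\mu$ and $\mu'$ have the heights of $l_0$ and $l_m$.

Two consecutive cuts of $w$ give maps $l_0X\to\bar X'\bar l_m$ and $\bar l_0\bar X'\to Xl_m$ satisfying (10). We compose them as

$$\bar l_0\,l_0X\longrightarrow\bar l_0\bar X'\,\bar l_m\longrightarrow Xl_m\,\bar l_m .$$

Repeating this $k$ times yields a map $J:(\bar l_0l_0)^kX\to X(l_m\bar l_m)^k$ that satisfies (10).

Decompose $(\bar l_0l_0)^k$ and $(l_m\bar l_m)^k$ into irreducible letters. By Lemma 2(c), the blocks of $J$ whose incoming letter has dimension at least $2|l_0|$ carry a fraction at least $c_0-O(\eta)$ of $\|J\|^2$. By additivity, one of these blocks has defect $O(\eta)\gamma$ after normalisation. It is a vector for a word of the form (11).

It remains to check that $\mu'$ is non-trivial. Otherwise, fusing $X\bar X$ would split this word into reduced words with at most $2m-2$ letters, all containing $\mu$. The defect would then be at least $\gamma$, which is impossible for small $\eta$. This proves the claim.

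*Step 3: contradiction.* Let $m\geq3$. In (11) the letter $l_1$ lies opposite to $\bar l_{m-1}$, so (9) gives $|l_1|\approx|l_{m-1}|$. Neither the starting letter nor the slow word played a special role. We conclude that, in any slow word, two letters at distance $m-2$ have approximately equal dimensions.

Applied to $w$, this says that $|l_0|\approx|l_{m-2}|$. Applied to (11), it says that $|\mu|\approx|l_{m-2}|$. For small $\eta$ these contradict $|\mu|\geq2|l_0|$.

The cases $m=1,2$ are excluded in Appendix C. This is the only place where the condition on $v$ enters. ∎

To finish the proof of Theorem 1, let $E=(0,\square)(1,\square)\cdots(z-1,\square)$, where $\square$ is the defining representation. After reversing the labels of the left movers, the operator in (2) is $G=G_E\,(v^z\otimes\mathbb 1)$. Hence $\mathcal T_z=M_{E\bar E}$. For a fixed, sufficiently large $\Lambda_0$, Eq. (8) and Lemmas 2 and 3 give

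$$\sqrt{1-\delta_z(n_0)^2}\geq\gamma_{z-1}(\Lambda_0)\geq\frac{c\,\eta^{z-1}}{\log(K^{z-1}\Lambda_0)} .$$

This is the claimed bound. ∎

### 3.2 Dual-unitary circuits on qubits

Up to a phase and a change of basis of the left and right movers, every DU gate on qubits has the form [6]

$$W=e^{-i\frac\theta4\sigma^z\otimes\sigma^z}(v_{\rm R}\otimes v_{\rm L}),\qquad\theta\in[0,\pi].\tag{12}$$

The change of basis keeps the initial pairs maximally entangled. A one-site soliton exists precisely when $\theta=0$ or one of $v_{\rm R},v_{\rm L}$ is diagonal or antidiagonal [6,10]. In Appendix D we show that this condition decides the behaviour at every width.

**Theorem 2.** *Let $\theta\notin\{2\pi/5,\ \pi/2,\ 2\pi/3,\ 4\pi/5,\ \pi\}$.*

*(a) If the gate has no one-site soliton, the bound of Theorem 1 holds for both left and right movers. Thus there are no solitons of any width, and (6) holds.*

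*(b) If the gate has a one-site soliton, then $I(A_1\!:\!A_2)\geq1/72$ at $t=(x+\ell)/2$, for all $x\geq\ell\geq7$ with $x+\ell$ even.*

Part (a) says that for these gates the mixing of one-site operators implies the mixing of all operators with finite support. Part (b) needs a soliton in only one direction, whereas the dip found in Ref. [5] comes from correlations between left- and right-moving charges.

At the five excluded angles Theorem 1 still applies to all admissible gates. We make no claim about the others, which include the self-dual kicked Ising gate.

### 3.3 The scaling limit

By Lemma 1, reaching a fixed ratio $x/\ell$ only requires $\mathcal T_z$ to relax in a time linear in $z$. We achieve this with linear maps over finite fields, a construction of DU gates described in Ref. [11], dressed with arbitrary unitaries.

Let $d=q^r\geq3$ with $q$ a prime power. Label the basis of a left mover by $y\in\mathbb F_d$. Write the states of a right mover as $|s,\xi\rangle$, with $s\in\mathbb F_q$ and $\xi\in\mathbb C^{d/q}$. Choose $a\neq0$ with $\mathbb F_q(a)=\mathbb F_d$, and a non-zero $\mathbb F_q$-linear map $f:\mathbb F_d\to\mathbb F_q$ with $f(1)\neq1$. Such an $f$ exists because $d\geq3$. Define

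$$W\,|s,\xi\rangle|y\rangle=|s+f(y),\,u_{s,y}\xi\rangle\,|a(y+s)\rangle,\qquad u_{s,y}\in U(d/q).\tag{13}$$

The map $(s,y)\mapsto(s',y')$ on labels is invertible since $f(1)\neq1$. The map $(s,y')\mapsto(s',y)$ is well defined and invertible since $a\neq0$. The gate is therefore DU.

**Theorem 3.** *For every choice of the $u_{s,y}$ one has $\delta_z(rz)=0$ for all $z$. Consequently*

$$S_A(t)=4\min(2t,\ell)\log d\qquad\text{for all }t\text{ and all }x\geq(r+1)\ell .$$

The matrices $u_{s,y}$ carry $d^3/q$ real parameters. For $r=1$ they are $d^2$ free phases, and the formula holds for $x\geq2\ell$. For fixed $q$ their number has the same cubic scaling as the family (3).

Since the mutual information vanishes exactly, the result holds for all Rényi entropies. By Lemma 1 it also extends to any number of intervals with such separations.

These circuits are in general not equivalent to Clifford circuits. Indeed, multiplying $u_{0,0}$ by a generic phase ensures that no power of the Floquet operator on a ring is a scalar, whereas every Clifford operator has such a power.

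*Proof.* Send right movers with labels $s_0,s_1,\dots$ through $z$ left movers with joint label $\mathbf y\in\mathbb F_q^{rz}$. The labels obey a linear system

$$\mathbf y_{n+1}=\mathsf A\mathbf y_n+\mathsf Bs_n,\qquad s'_n=s_n+\mathsf C\mathbf y_n .$$

For $z=1$ its transfer function is $g(\zeta)=1+f\big((\zeta-a)^{-1}a\big)$. This is not constant, and the characteristic polynomial of $a$ is irreducible of degree $r$. The denominator of $g$ in lowest terms therefore has degree $r$.

For general $z$ the systems are connected in series, so the transfer function is $g^z$. Its denominator has degree $rz$, which equals the dimension of the state space. The realisation is thus minimal, and Kalman's theorem [18] says that it is observable and controllable. That is, the two maps

$$\mathbf y\mapsto(\mathsf C\mathsf A^n\mathbf y)_{0\leq n<rz},\qquad(s_n)_{0\leq n<rz}\mapsto\sum_n\mathsf A^{rz-1-n}\mathsf Bs_n$$

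are injective and surjective, respectively.

Now apply $\mathcal T_z^{\,rz}$ to $|\mathbf y\rangle\langle\mathbf y'|$. If $\mathbf y\neq\mathbf y'$, injectivity implies that the outgoing labels differ in the ket and the bra, so the trace over right movers vanishes. If $\mathbf y=\mathbf y'$, the matrices $u_{s,y}$ cancel in that trace, and surjectivity makes the final label uniform. Hence $\mathcal T_z^{\,rz}(O)=\operatorname{tr}[O]\,\mathbb 1/d^z$. Lemma 1 gives the entropy. ∎

The case $r=1$ extends to every $d\geq3$ with $d\not\equiv2\pmod 4$. One uses a field for each prime-power factor of $d$, allows arbitrary joint phases, and applies the proof componentwise.

One might hope to deduce the scaling limit from a spectral statement like that of Ref. [5] alone. Appendix E shows that this is impossible.

**Theorem 4.** *For all $\kappa\geq1$ and $\epsilon>0$ there is a DU circuit, started from maximally entangled pairs, with the following two properties. At every width, the channels for left and right movers are nilpotent on traceless operators. Nevertheless,*

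$$I(A_1\!:\!A_2)\geq(1-\epsilon)\,2\ell\log d$$

*at $t=(x+\ell)/2$, whenever $\ell\leq x\leq\kappa\ell$ and $x+\ell$ is even.*

The value $2\ell\log d$ is the full quasiparticle dip, attained by the SWAP circuit.

## 4 Conclusions

We proved the membrane formula for two disjoint intervals, with a quantitative error, on an explicit open set of controlled DU gates of full measure. For qubits, outside five interaction angles, the presence of the dip at large separation can be read off from one-site operators. We also found continuous families of clean circuits that obey the formula exactly in the scaling limit.

The main open problem is to reach fixed $x/\ell$ for admissible gates. Our bound loses a constant factor at each step of Lemma 3, and Theorem 4 shows that a solution must use more than the absence of solitons. It would also be interesting to complete the classification at the five exceptional angles.

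## Appendix A: Proof of Lemma 1

Let $L_p$ and $R_p$ be the movers that start in cell $p$. At time $t$ they occupy the cells $p-t$ and $p+t$. The movers $R_{p'}$ and $L_p$ have crossed if and only if $1\leq p-p'\leq2t$. Each $R_{p'}$ meets left movers in order of increasing $p$, and each $L_p$ meets right movers in order of decreasing $p'$. Any ordering of the gates that respects these two rules gives the same state.

Take $A_1=\{1,\dots,\ell\}$. It contains $L_{t+1},\dots,L_{t+\ell}$ and $R_{1-t},\dots,R_{\ell-t}$. We discard everything outside the backward light cone, and in particular the pairs with $p<1-t$. For $2t\leq x$ the light cones of $A_1$ and $B$ are disjoint, so $I=0$.

For $2t>x$ put $n=\min(x,2t-\ell)$ and order the gates in five stages.

1. Apply the gates with $p\leq t$. These left movers end outside $A_1\cup B$, and we trace them out in order of increasing $p$. By induction $L_p$ crosses only maximally mixed right movers. Equation (1) then removes its gates from last to first and leaves its partner maximally mixed. Afterwards all $R_{p'}$ with $p'\leq t$ are maximally mixed and uncorrelated with the rest.
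2. Apply the remaining gates with $p'>\ell+n-t$. No later gate touches $B$. Call $\sigma$ the resulting state of $L_{t+1},\dots,L_{t+\ell}$ and $B$.
3. Let the $n$ right movers with $\ell-t<p'\leq\ell+n-t$ cross these $\ell$ left movers. They are maximally mixed because $n\leq2t-\ell$, and they end between $A_1$ and $B$ because $n\leq x$. Their effect is $\mathcal T_\ell^{\,n}$.
4. Apply the remaining gates with $p'\leq\ell-t$. They form a unitary $Y$ on $A_1$.
5. All other gates act only on movers that end between $A_1$ and $B$, and can be dropped.

With $D=d^\ell$ we obtain

$$\rho_{A_1B}=Y\Big[\frac{\mathbb 1}{D}\otimes(\mathcal T_\ell^{\,n}\otimes\mathrm{id})(\sigma)\Big]Y^\dagger .\tag{14}$$

Let $\mathcal P(O)=\operatorname{tr}[O]\,\mathbb 1/D$. Its normalised Choi matrix is $\mathbb 1/D^2$, while that of $\mathcal T_\ell^{\,n}-\mathcal P$ has norm at most $\delta=\delta_\ell(n)$. Hence $(1+D^2\delta)\mathcal P-\mathcal T_\ell^{\,n}$ is completely positive, and

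$$\rho_{A_1B}\leq(1+D^2\delta)\,\frac{\mathbb 1}{D^2}\otimes\rho_B .$$

The mutual information is at most the relative entropy with respect to any product state. Operator monotonicity of the logarithm then gives $I\leq\log(1+D^2\delta)\leq D^2\delta$. ∎

## Appendix B: Proof of Lemma 2

**(a)** For a single letter, $M=d^{-1}\sum_j\lambda(u_j)$. Let $\Gamma_n$ be the group generated by the elements $g^\dagger g'$, where $g$ and $g'$ are products of $n$ of the $u_j$. Then $\|M^n\psi\|=\|\psi\|$ if and only if $\psi$ is fixed by $\Gamma_n$.

Both $\Gamma_n$ and $u_j^\dagger\Gamma_nu_j$ lie in $\Gamma_{n+1}$. The closure of $\bigcup_n\Gamma_n$ is therefore normalised by the $u_j$, and by density it is normal in $SU(d)$. It contains the non-central element $u_1^\dagger u_2$, so it is the whole group. Thus, for each non-trivial $\lambda$, the operator norm of $M^n$ is less than one for large $n$.

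For a probability measure $\nu$ on $SU(d)$, let $\mathrm{gap}_\Lambda(\nu)$ be one minus the largest operator norm of $\int\lambda\,d\nu$ over non-trivial $\lambda$ of weight at most $\Lambda$. Varjú [19, Theorem 6] proved that there are $c$ and $r_0$, depending only on $d$, such that

$$\mathrm{gap}_\Lambda(\nu)\geq c\,\mathrm{gap}_{r_0}(\nu)\log^{-2}\Lambda .$$

Let $\nu$ be the law of a product of $n_0$ uniformly chosen $u_j$. Only finitely many $\lambda$ have weight at most $r_0$, so $\mathrm{gap}_{r_0}(\nu)>0$ for large $n_0$. The claim follows from $\gamma_0(\Lambda)^2\geq\mathrm{gap}_\Lambda(\nu)$.

**(b)** A sufficiently high convolution power of the invariant measure on a non-central conjugacy class of $SU(d)$ is absolutely continuous [20]. Its Fourier coefficients are powers of the normalised characters, so the Riemann–Lebesgue lemma applies.

**(c)** Let $\tau_\alpha$ be orthonormal Hermitian generators of $SU(d)$, and let $C_\lambda$ be the quadratic Casimir eigenvalue. The latter is bounded away from zero for non-trivial $\lambda$. Denote by $X_\alpha$ the generators on $(\bar\lambda\otimes\lambda)^{\otimes k}$ divided by $\sqrt{2kC_\lambda}$.

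Each $\sqrt{2k}\,X_\alpha$ is a sum of $2k$ contractions acting on different factors. Under the normalised trace these have mean zero and covariance $\delta_{\alpha\beta}/(d^2-1)$. When a mixed moment of the $X_\alpha$ is expanded, only pairings survive as $k\to\infty$, as in the quantum central limit theorem [21]. The moments therefore converge, uniformly in $\lambda$, to those of independent Gaussians $x_\alpha$.

Put $p=d(d-1)/2$. By Weyl's dimension formula and the Harish-Chandra isomorphism, $(\dim\mu)^2$ is the eigenvalue on $\mu$ of a central polynomial of degree $2p$ in the generators. Its leading part is a positive multiple of the discriminant of $\sum_\alpha x_\alpha\tau_\alpha$.

Choose a component $\mu$ with probability proportional to its dimension, and set $Z=(\dim\mu)^2/(2kC_\lambda)^p$. The first two moments of $Z$ then converge to finite positive limits, uniformly in $\lambda$. By the Paley–Zygmund inequality there are $c_0,c_1>0$ such that $\Pr(Z\geq c_1)\geq c_0$ for all large $k$. Weyl's formula also gives $(\dim\lambda)^2\leq c_2C_\lambda^p$. It suffices to take $k$ so large that $c_1(2k)^p\geq4c_2$. ∎

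## Appendix C: The cases $m=1,2$ of Lemma 3

Let $J$ be as in (10), and put $D=|F|$ and $J'=M_wJ$. The loss of norm in one step is at most the loss in $n_0$ steps. Hence $J'$ is a contraction with $\|J'\|^2\approx D$, and

$$\big\|G_E(\mathbb 1\otimes J)-(\mathbb 1\otimes J')G_F\big\|=O(\eta)\sqrt D .\tag{15}$$

For heights $h$ and $h'=h\pm1$, we shall take matrix elements of (15) between $\langle j|v^{-h}$ and $v^{h'}|k\rangle$. The overlaps of these vectors form the matrix $b=v^{\pm1}$. The second admissibility condition is invariant under $Q\to Q^T$, so we may write $Q_{jk}=|b_{jk}|^2$.

**Case $m=1$.** Here $E=(h,\lambda)$ and $F=(h',\mu)$, and (15) gives

$$|b_{jk}|\,\|\lambda(u_j)J-J'\mu(u_k)\|=O(\eta)\sqrt D .$$

Since $Q$ is not a permutation matrix, some column of $b$ has non-zero entries in two rows $j\neq j'$. It follows that $\|\lambda(u_j)-\lambda(u_{j'})\|^2=O(\eta)D$. The normalised character of $\lambda$ at $u_j^\dagger u_{j'}$ then has real part $1-O(\eta)$.

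On the other hand, this element is non-central. The real part is thus less than one for every non-trivial $\lambda$, and it tends to zero by Lemma 2(b). It is therefore bounded away from one, a contradiction for small $\eta$.

**Case $m=2$.** Apply Step 2 at $l_0$ and then at the next letter. The result is a slow word with heights $h,h',h,h'$. By (9), the smallest dimension of its letters has grown by a factor at least $3/2$. After boundedly many repetitions all four dimensions exceed a constant $D_0$, which we choose below in terms of the gate alone.

Write $E=(h,\lambda)(h',\mu)$ and $F=(h',\mu')(h,\lambda')$. The $(j,k)$ matrix element of $G_E$ is $b_{jk}$ times a unitary. That of $G_F$ is the contraction

$$N_{jk}=\sum_{k',j'}b_{jk'}\,\overline{b_{j'k'}}\,b_{j'k}\;\mu'(u_{k'})\otimes\lambda'(u_{j'}).$$

Both $\mathbb 1-J^\dagger J$ and $\mathbb 1-J'^\dagger J'$ have trace norm $O(\eta)D$. Hence (15) implies

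$$D^{-1}\big\|N_{jk}^\dagger N_{jk}-Q_{jk}\mathbb 1\big\|_1=O(\eta).\tag{16}$$

By Lemma 2(b), the cross terms in $D^{-1}\operatorname{tr}N_{jk}^\dagger N_{jk}$ vanish as $D_0\to\infty$. The diagonal terms sum to $(QQ^TQ)_{jk}$. If $QQ^TQ\neq Q$, we contradict (16) by taking first $D_0$ large and then $\eta$ small.

There remains the case $d=2$ with $Q_{jk}\equiv1/2$. Put $g=u_1^\dagger u_2$, $U_1=\mu'(g)\otimes\mathbb 1$ and $U_2=\mathbb 1\otimes\lambda'(g)$. Up to a unitary factor on the left,

$$N_{11}=\frac{\mathbb 1+U_1+U_2-U_1U_2}{2\sqrt2},\qquad\text{so}\qquad N_{11}^\dagger N_{11}-\tfrac12\mathbb 1=\tfrac12\operatorname{Im}U_1\operatorname{Im}U_2 .$$

Since $g\neq\pm\mathbb 1$ and $\operatorname{tr}g\neq0$, the element $g^2$ is non-central. By Lemma 2(b), the normalised trace of $(\operatorname{Im}U_1\operatorname{Im}U_2)^2$ tends to $1/4$. This again contradicts (16). ∎

## Appendix D: Proof of Theorem 2

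**(a)** The gate (12) has the form (3) with $v=v_{\rm R}$ and $u_{1,2}=e^{\mp i\theta\sigma^z/4}v_{\rm L}$. In $SO(3)$, the elements $u_2u_1^\dagger$ and $u_1^\dagger u_2$ are rotations by $\theta\neq0$. Their axes are not parallel, because $v_{\rm L}$ is neither diagonal nor antidiagonal.

A proper closed subgroup of $SO(3)$ either lies in a copy of $O(2)$ or is tetrahedral, octahedral or icosahedral. It can contain two such rotations only if $\theta$ is one of the five excluded angles. The first admissibility condition therefore holds. The second holds because $v_{\rm R}$ has no zero entries and $\theta\neq\pi$. Exchanging ${\rm L}$ and ${\rm R}$ gives the statement for right movers.

**(b)** For $\theta=0$ the movers do not interact and $I=2\ell\log2$. Otherwise, by reflection, we may assume that $v_{\rm R}$ is diagonal or antidiagonal. The value of $\sigma^z$ on a right mover is then either preserved or flipped at every crossing. In particular it is the same at every second crossing. So the swap of $L_p$ and $L_{p'}$ commutes with $G$ whenever $p'-p$ is even.

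At $t=(x+\ell)/2$ the pairs $t+1,\dots,t+\ell$ have their left movers in $A_1$ and their right movers in $A_2$. Apply first the gates among these pairs. As in Appendix A, the left movers subsequently undergo $\mathcal T_\ell^{\,x}$ and then the unitary $Y$. The above swaps can therefore be measured in $A_1$. The initial $\sigma^z$ values $\mathbf s$ of the right movers, which are uniformly distributed, can be measured in $A_2$.

Conditional on $\mathbf s$, the gates among the pairs leave the left movers in a pure product state with Bloch vectors $\mathbf n_p(\mathbf s)$. The conditional expectation of the swap is $(1+\mathbf n_p\cdot\mathbf n_{p'})/2$. For $p<p'$, flipping $s_{p'}$ reverses $\mathbf n_{p'}$ and leaves $\mathbf n_p$ unchanged. The unconditional expectation is therefore $1/2$. Data processing and Pinsker's inequality give

$$I(A_1\!:\!A_2)\geq\tfrac18\,\mathbb E\,(\mathbf n_p\cdot\mathbf n_{p'})^2 .$$

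Any four unit vectors in $\mathbb R^3$ satisfy $\sum_{i<j}(\mathbf n_i\cdot\mathbf n_j)^2\geq2/3$, because their Gram matrix has trace four and rank at most three. Apply this to $p=t+1,t+3,t+5,t+7$. One of the six pairs has $\mathbb E(\mathbf n_p\cdot\mathbf n_{p'})^2\geq1/9$, which gives $I\geq1/72$. ∎

## Appendix E: Proof of Theorem 4

Let $W_0$ be the gate (13) with $q=3$ and $f(1)=-1$, and with the factor $\xi$ omitted. It couples a *small* right mover of dimension $3$ to a *large* left mover of dimension $3^r$. Let $W$ be the tensor product of $W_0$ and its mirror image. Each mover then has a large and a small part, and $d=3^{r+1}$. In the initial state we pair large parts with large parts and small parts with small parts.

Each of the two channels is a tensor product of a channel on the large parts and one on the small parts. The former is nilpotent on traceless operators by the proof of Theorem 3.

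For the latter we exchange the roles of $s$ and $y$. The transfer function of one small qudit is an $r\times r$ matrix with determinant $\det(a)(\zeta-2)/(\zeta-1)$. For $z$ qudits the determinant therefore has a pole of order $z$. In any realisation of dimension $N$, the Schur complement formula shows that this determinant has a denominator of degree at most $N$. Our realisation has dimension $z$ and is thus minimal. The rest of the proof of Theorem 3 applies unchanged.

Now take $t=(x+\ell)/2$. Consider the part of the tensor network formed by the large pairs $t+1,\dots,t+\ell$ and all the factors $W_0$, or their mirror images, that act on them. Its $2\ell$ large output legs lie in $A$.

The large left movers in this part meet at most $2t+\ell$ small right movers. Each of these crosses them consecutively, and so contributes two boundary legs. The same holds for the large right movers. The state of the $2\ell$ large qudits therefore has rank at most $3^{4(2t+\ell)}$.

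By subadditivity,

$$S_A\leq4\ell\log d-\big[2r\ell-4(2t+\ell)\big]\log3 .$$

With (4) and $x\leq\kappa\ell$ this gives

$$I(A_1\!:\!A_2)\geq\frac{r-2\kappa-4}{r+1}\;2\ell\log d .$$

Taking $r$ large proves the theorem. ∎
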